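\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A criterion for equidistribution]{A necessary and sufficient condition for equidistribution in the Chinese Remainder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that we are given a set of residue vectors modulo each prime power, non-empty for a positive proportion of the primes. The Chinese Remainder Theorem produces a set $A_n\subset(\Z/n\Z)^d$ for every $n$. When are the points $x/n$, $x\in A_n$, equidistributed as $n$ varies?

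Kowalski and Soundararajan, generalizing Hooley, gave a sufficient condition, which requires more than $d$ vectors modulo many primes. We give a necessary and sufficient one: the only obstruction is a rational hyperplane containing nearly all the prescribed residues. We also bound the Weyl sums by a power of the distance to such a hyperplane. In particular, we determine when a single residue class per prime power gives a uniformly distributed sequence.

The proof combines a list-decoding argument with a count of collinear triples.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic problem}

Many sets of residue classes in number theory are defined one prime at a time. Fix $d\geq1$. For every prime power $p^k$, let $A_{p^k}$ be a subset of $(\Z/p^k\Z)^d$, possibly empty. Let $A_n\subset(\Z/n\Z)^d$ consist of the vectors that reduce to an element of $A_{p^k}$ whenever $p^k\,\|\,n$. Write
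\[
\cQ=\{n\geq 1:A_n\neq\emptyset\},\qquad \cQ(N)=\cQ\cap[1,N].
\]
We ask when the probability measures
\[
\mu_N=\frac1{|\cQ(N)|}\sum_{n\in\cQ(N)}\frac1{|A_n|}\sum_{x\in A_n}\delta_{x/n}
\]
tend to Haar measure on $(\R/\Z)^d$. Here are two examples with $d=1$:
\begin{itemize}
\item $A_n$ is the set of roots modulo $n$ of a given polynomial;
\item $A_n=\{r_n\}$, where one class $r_{p^k}$ has been chosen arbitrarily modulo each $p^k$.
\end{itemize}
For an irreducible polynomial of degree at least $2$, a typical non-empty $A_n$ is large, and one can find cancellation for each modulus separately. In the second example, all cancellation must take place between different moduli. We then have neither an algebraic structure nor a smooth phase to work with.

As in \cite{KS}, we assume throughout that there are $\alpha>0$ and $y_0\geq2$ such that
\begin{equation}\label{eq:hyp}
\sum_{p\leq y,\ p\in\cQ}\log p\geq\alpha y\qquad\text{for all } y\geq y_0.
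\end{equation}
Note that $\alpha\leq1$, by the prime number theorem.

\subsection{Results}

For $h\in\Z^d$ and $u\in\Z$, we measure the distance from our data to the hyperplane $h\cdot x=u$ by
\[
\D(h,u;N)=\sum_{p\leq N,\ p\in\cQ}\frac1p\cdot
\frac{|\{x\in A_p:h\cdot x\not\equiv u\bmod p\}|}{|A_p|}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. The following are equivalent.
\begin{enumerate}
\item[(a)] The measures $\mu_N$ converge weakly to Haar measure as $N\to\infty$.
\item[(b)] No weak limit point of $(\mu_N)$ gives positive mass to a subgroup $\{t:h\cdot t=0\}$ with $h\in\Z^d\setminus\{0\}$.
\item[(c)] For every $h\in\Z^d\setminus\{0\}$,
\[
\min_{|u|\leq N}\D(h,u;N)\to\infty\qquad\text{as } N\to\infty.
\]
\end{enumerate}
\end{theorem}

Condition (c) involves only the sets $A_p$ with $p$ prime, and asks nothing about their size. The integer $u$ has to be allowed to move with $N$; see Proposition~\ref{prop:moving}.

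The substantial implication is that (c) gives (a). It follows from a bound on the Weyl sums $\widehat{\mu_N}(h)=\int e(h\cdot t)\,d\mu_N(t)$.

\begin{theorem}\label{thm:weyl}
Assume \eqref{eq:hyp}. For $N\geq3$ and $h\in\Z^d$, let
\[
\Theta_N(h)=\max_{v\geq1,\ u\in\Z}\ \frac{e^{-\D(vh,u;N)}}{v+|u|/N},
\]
where $v$ runs over the positive integers. Then
\[
|\widehat{\mu_N}(h)|\ll\Theta_N(h)^{\alpha^2/2000},
\]
where the implied constant depends only on $\alpha$ and $y_0$.
\end{theorem}

The denominator in $\Theta_N(h)$ is easily explained. If $vh\cdot x\equiv u\bmod n$ and $(n,v)=1$, then
\[
\frac{h\cdot x}{n}\equiv-\frac{u\overline n}{v}+\frac{u}{vn}\pmod 1.
\]
For $u$ coprime to $v$ and $n$ of size $N$, this phase has little room to oscillate precisely when $v$ and $|u|/N$ are both small.

Let us spell out the case of a single residue class.

\begin{corollary}\label{cor:single}
Choose any class $r_{p^k}$ modulo each prime power $p^k$, and define $r_n\bmod n$ by the Chinese Remainder Theorem. The sequence $(r_n/n)_{n\geq1}$ is uniformly distributed modulo $1$ if and only if, for every integer $v\geq1$,
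\[
\min_{|u|\leq N}\ \sum_{p\leq N,\ p\,\nmid\, vr_p-u}\frac1p\to\infty\qquad\text{as }N\to\infty.
\]
If we know only that $\sum_{p\,\nmid\, vr_p-u}1/p$ diverges for every fixed $v\geq1$ and $u\in\Z$, then $\mu_N$ still tends to Haar measure along a subsequence.
\end{corollary}

For instance, if every $r_p$ is $1$ or $-1$, we have uniform distribution exactly when both $\sum_{r_p=1}1/p$ and $\sum_{r_p=-1}1/p$ diverge. We also see that the equidistribution of roots of a polynomial does not depend on there being several of them.

\begin{corollary}\label{cor:roots}
Let $f\in\Z[X]$ be irreducible, of degree $m\geq2$. Modulo each prime power for which $f$ has a root, select one root, in any way. Let $\nu_n$, $n\in\cQ$, be the resulting root modulo $n$. Then the points
\[
\Big(\frac{\nu_n}{n},\frac{\nu_n^2}{n},\dots,\frac{\nu_n^{m-1}}{n}\Big)\in(\R/\Z)^{m-1},\qquad n\in\cQ(N),
\]
have discrepancy $O_f((\log N)^{-c})$, where $c>0$ depends only on $m$.
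\end{corollary}

\subsection{Context and methods}

\subsubsection{Existing results}

Hooley \cite{Hoo} proved that the roots of an irreducible polynomial of degree at least $2$ are equidistributed when taken to all moduli. Kowalski and Soundararajan showed that this is a general feature of the Chinese Remainder Theorem. Let $\ell(p)$ be the largest number of points of $A_p$ on an affine hyperplane modulo $p$. By \cite[Thm.~1.4]{KS}, the discrepancy of $\{x/n:x\in A_n\}$, averaged over $n\in\cQ(N)$, is
\begin{equation}\label{eq:KS}
\ll_{d,\alpha}\exp\Big(-\frac13\sum_{p\leq N,\ p\in\cQ}\frac1p\Big(1-\frac{\ell(p)}{|A_p|}\Big)\Big).
\end{equation}
When the sum diverges, this gives more than (a), since it treats almost every modulus individually. They also point out that a fixed rational hyperplane obstructs equidistribution.

These two statements leave a gap. In \eqref{eq:KS}, the hyperplane may change with $p$, and so the bound is trivial as soon as $|A_p|\leq d$ for all $p$. Theorem~\ref{thm:main} closes the gap for the measures $\mu_N$. Corollary~\ref{cor:roots} may be compared with \cite[Thm.~2.1]{KS}, where all roots are used.

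Special choices of one class per modulus lead to well-studied sums. If $r_n\equiv X$ for one integer $X$, we obtain $\sum_{n\leq N}e(X/n)$. Vinogradov's method treats this sum for $\log X$ up to about $(\log N)^{3/2}$ \cite{Wal}, whereas arbitrary residues correspond to $\log X$ of size about $N$. If $r_n$ is the reduction of one rational number, we obtain incomplete Kloosterman sums; see \cite{BG} for short ranges and \cite{GJ,Kor} for multiplicative coefficients. Residues taking two values give the Kloosterman fractions of \cite{DFI}.

The work closest to ours in method is \cite{OAI}, on Jacobsthal's function. An inverse estimate there shows that many irregular sieve counts force arbitrary residue classes to align with one of a list of rationals, and a further argument bounds the size of the rationals that matter. We follow the same two-step plan, and borrow the word ``aligned''. The inverse estimate in \cite{OAI} goes through polynomial interpolation and lattice points on curves. We use neither, and need no result from that paper.

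Theorem~\ref{thm:weyl} has the shape of Hal\'asz's theorem \cite{Hal}, with hyperplanes in place of the functions $n^{it}$. The need for a moving $u$ is analogous to the correction made to Elliott's conjecture in \cite{MRT}.

\subsubsection{Strategy}

By choosing a point of each $A_{p^k}$ at random, we reduce matters to the sum $\sum_n e(r_n/n)$, with $0\leq r_n<n$. We write a typical modulus as $abc$, where $b$ and $c$ are small primes. The phase is then essentially $e(\xi_a/bc)$. Up to sign, $\xi_a\bmod p$ is the slope of the line modulo $p$ through $(0,r_p)$ and $P_a=(a,r_a)$.

Suppose that the sum over $b$ and $c$ is large for many $a$. We sample a few values $c_j$ of $c$, and sort the $a$ according to the residues $\xi_a\bmod c_j$. Within one class, the sampled sum depends only on $\xi_a\bmod b$, and it can be large for only a few residues. These are standard moves in list decoding: guessing values on a small sample \cite{GL}, using that random sets have small bias \cite{AR}, and Johnson's bound.

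Many triples of points $P_a$ are therefore collinear modulo many primes $b$. Their determinants are at most $N^2$, and so must vanish; this use of a determinant goes back to the larger sieve in \cite{HV}. The residues $r_b$ do not appear in the determinant, which is why we need no information on them. We are left with points on a few lines. For those points the phase is explicit, and the large sieve gives cancellation unless the line has small height.

\subsection{Structure of the paper}

We collect counting estimates and pass to a trilinear sum in \S\ref{sec:tri}. In \S\ref{sec:nec}, we show that condition (c) is necessary. The lines are found in \S\ref{sec:lines}, and their heights are bounded in \S\ref{sec:heights}. We prove the theorems in \S\ref{sec:proof} and the corollaries in \S\ref{sec:single}.

\subsection{Notation}

We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, and $\overline n$ for the inverse of $n$ modulo the denominator under it. The letter $p$ denotes a prime. For a set of primes $\cP$, let $\sigma(\cP)=\sum_{p\in\cP}1/p$, and let $\omega_\cP(n)$ be the number of primes in $\cP$ dividing $n$. For any set $\cS$ of integers, $\cS(N)=\cS\cap[1,N]$. We put
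\[
L=\log N,\qquad M=|\cQ(N)|,\qquad \Pi=\exp\sum_{p\leq N,\ p\in\cQ}\frac1p.
\]
Implied constants depend only on $\alpha$, $y_0$ and any subscripts, and $N$ is taken to be large in terms of these.

We will use Hoeffding's inequality \cite{Hoe} in the following form. If $X$ is a sum of independent real random variables with values in intervals of lengths $l_i$, then each of the events $X\geq\E X+t$ and $X\leq\E X-t$, $t>0$, has probability at most $\exp(-2t^2/\sum l_i^2)$.

\section{From a sum over moduli to a trilinear sum}\label{sec:tri}

\subsection{Counting moduli}

The indicator function $1_\cQ$ is multiplicative. For any multiplicative $g$ with $0\leq g\leq1$ and any $X\geq2$,
\begin{equation}\label{eq:HR}
\sum_{n\leq X}g(n)\ll\frac{X}{\log X}\exp\sum_{p\leq X}\frac{g(p)}p,
\qquad
\sum_{n\leq X}\frac{g(n)}n\gg\exp\sum_{p\leq X}\frac{g(p)}p.
\end{equation}
The first bound is \cite[Cor.~2.15]{MV07}. For the second, expand $1=\prod_{p|n}(g(p)+(1-g(p)))$ for square-free $n$, which gives
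\[
\log X\ll\sum_{\substack{n\leq X\\ n\text{ square-free}}}\frac1n
\leq\sum_{n\leq X}\frac{g(n)}n\cdot\prod_{p\leq X}\Big(1+\frac{1-g(p)}p\Big),
\]
and apply Mertens' theorem.

\begin{lemma}\label{lem:count}
We have $M\asymp N\Pi/L$. For $2\leq y\leq z$,
\begin{equation}\label{eq:primes}
\sum_{y<p\leq z,\ p\in\cQ}\frac1p\geq\alpha\log\frac{\log z}{\log y}-O(1).
\end{equation}
For any integer $k$ with $0<|k|\leq N^A$,
\begin{equation}\label{eq:sep}
\sum_{L<p\leq N,\ p\in\cQ,\ p\,\nmid\, k}\frac1p\geq\frac{3\alpha}4\log L-O_A(1).
\end{equation}
For $g$ multiplicative with $0\leq g\leq1_\cQ$, and $2\leq X\leq N$,
\begin{equation}\label{eq:sieve}
\sum_{n\leq X}g(n)\ll M\cdot\frac XN\cdot\frac{L}{\log X}\cdot
\exp\Big(-\sum_{p\leq X,\ p\in\cQ}\frac{1-g(p)}p\Big).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound on $M$ is in \eqref{eq:HR}. By \eqref{eq:hyp} and \eqref{eq:HR},
\[
ML\geq\sum_{n\in\cQ(N)}\log n\geq\sum_{m\in\cQ(N^{1/3})}\ \sum_{\substack{N^{1/3}<p\leq N/m\\ p\in\cQ}}\log p
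\gg N\sum_{m\in\cQ(N^{1/3})}\frac1m\gg N\Pi.
\]
Now \eqref{eq:sieve} follows from \eqref{eq:HR}. Partial summation in \eqref{eq:hyp} gives \eqref{eq:primes}. Finally, $k$ has $O_A(L)$ prime factors, so those above $L$ have reciprocal sum $O_A(1)$. Thus \eqref{eq:primes} implies \eqref{eq:sep}.
\end{proof}

\subsection{Extracting two primes}

The next lemma is Ramar\'e's identity, as used in \cite{MR}, applied to two sets of primes at once.

\begin{lemma}\label{lem:ramare}
Let $\cB$, $\cC$ be disjoint non-empty sets of primes in $\cQ\cap(L^3,N^{1/4}]$, and let
\[
\kappa(a)=\frac1{(\omega_\cB(a)+1)(\omega_\cC(a)+1)}.
\]
Let $F$ on $\cQ$ and $G$ on $\cQ\times\cB\times\cC$ be bounded by $1$ in absolute value. Assume that $F(abc)=G(a,b,c)+O(1/b)$ whenever $(a,bc)=1$ and $abc\leq N$. Then
\[
\sum_{n\in\cQ(N)}F(n)=\sum_{a\in\cQ}\kappa(a)\sum_{\substack{b\in\cB,\ c\in\cC\\ bc\leq N/a}}G(a,b,c)
+O\Big(M\big(e^{-\sigma(\cB)}+e^{-\sigma(\cC)}+L^{-1}\big)\Big).
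\]
Moreover, for $\sqrt N\leq X\leq N$,
\begin{equation}\label{eq:kappa}
\sum_{a\in\cQ(X)}\kappa(a)\ll\frac{MX}{N\sigma(\cB)\sigma(\cC)}.
\end{equation}
\end{lemma}

\begin{proof}
Call $n$ regular if it has a prime factor in each of $\cB$, $\cC$, and is not divisible by the square of any prime in $\cB\cup\cC$. A regular $n\in\cQ$ has $\omega_\cB(n)\omega_\cC(n)$ representations $n=abc$. In each one, $a\in\cQ$, $(a,bc)=1$ and $\kappa(a)=1/(\omega_\cB(n)\omega_\cC(n))$. Conversely, if $a\in\cQ$ and $abc$ is regular, then $abc\in\cQ$. Hence regular numbers contribute the same to both sums, up to $O(M/L^3)$.

By \eqref{eq:sieve}, only $O(Me^{-\sigma(\cB)})$ elements of $\cQ(N)$ have no factor in $\cB$, and similarly for $\cC$. There are $O(N/L^3)=O(M/L)$ integers up to $N$ divisible by the square of a prime exceeding $L^3$. Each has total weight at most $1$ in the triple sum, as $\kappa(a)\leq1/(\omega_\cB(n)\omega_\cC(n))$ for any $n=abc$. This proves the first statement.

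For the second, write $\kappa(a)=\int_0^1\!\int_0^1s^{\omega_\cB(a)}t^{\omega_\cC(a)}\,ds\,dt$. By \eqref{eq:sieve}, the integrand has sum $\ll(MX/N)e^{-(1-s)\sigma(\cB)-(1-t)\sigma(\cC)}$ over $\cQ(X)$. Now integrate.
\end{proof}

\section{An aside on necessity}\label{sec:nec}

We first check that a nearby hyperplane does prevent equidistribution. The failure is easiest to see at a somewhat larger scale.

\begin{proposition}\label{prop:nec}
Let $D\geq0$, and let $N$ be large in terms of $D$. If $|u|\leq N$ and $\D(h,u;N)\leq D$, then there is an $N'\geq N$ such that
\[
\mu_{N'}\big(\{t:\|h\cdot t\|\leq1/N\}\big)\gg_D1.
\]
\end{proposition}

\begin{proof}
For square-free $n\in\cQ$, let $g(n)$ be the proportion of $x\in A_n$ with $h\cdot x\equiv u\bmod n$. Put $g(n)=0$ for all other $n$. Then $g$ is multiplicative. By \eqref{eq:primes}, there is an $\eta\in(0,1)$, independent of $N$, such that $\sum_{N^\eta<p\leq N}g(p)/p\geq2$. Let $k=\lceil2/\eta\rceil$.

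The products $mp_1\cdots p_k$ with $m\leq N^\eta<p_1<\dots<p_k\leq N$ are distinct and lie in $[N^2,N^{k+1}]$. So, by \eqref{eq:HR},
\[
\sum_{N^2\leq n\leq N^{k+1}}\frac{g(n)}n\geq\frac{(2-kN^{-\eta})^k}{k!}\sum_{m\leq N^\eta}\frac{g(m)}m\gg_D\Pi.
\]
By partial summation and \eqref{eq:HR}, some $N'\in[N^2,N^{k+1}]$ satisfies
\[
\sum_{N^2\leq n\leq N'}g(n)\gg_D\frac{N'\Pi}{L}\gg_D|\cQ(N')|.
\]
If $n\geq N^2$ and $h\cdot x\equiv u\bmod n$, then $\|h\cdot x/n\|\leq1/N$.
\end{proof}

\begin{proposition}\label{prop:moving}
There is a choice of classes $r_{p^k}$ such that $\sum_{p\,\nmid\, vr_p-u}1/p=\infty$ for all $v\geq1$ and $u\in\Z$, but $(r_n/n)$ is not uniformly distributed.
\end{proposition}

\begin{proof}
Let $N_1=2$, $N_{j+1}=\lceil\exp\exp N_j\rceil$ and $u_j=N_1!+\dots+N_j!$. We can consistently define $r_n\equiv u_j\bmod n$ for $n\leq N_{j+1}$. Since $u_j=o(N_{j+1})$, the measures $\mu_{N_{j+1}}$ tend to $\delta_0$.

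Fix $v$ and $u$. For $j$ large, $0<vu_j-u<\exp(N_j^2)$. Hence $p\nmid vr_p-u$ for all $p$ in $(\exp(N_j^2),N_{j+1}]$, and these primes have reciprocal sum $N_j-2\log N_j+O(1)$.
\end{proof}

\section{Finding lines}\label{sec:lines}

In this section and the next, $d=1$, and $A_n=\{r_n\}$ for $n\in\cQ$, with $0\leq r_n<n$.

\subsection{Rich lines and aligned primes}

Let $T=\exp(\sqrt L)$ and $Z=T^3$. We call a line in $\R^2$ \emph{rich} if it contains at least $N/T$ of the points $P_a=(a,r_a)$, $a\in\cQ(N)$.

\begin{lemma}\label{lem:rich}
There are at most $3T$ rich lines. Each has an equation $vy=u+wx$ with $u,v,w\in\Z$, $1\leq v\leq2T$ and $|u|\leq4TN$.
\end{lemma}

\begin{proof}
Any $k$ rich lines cover at least $kN/T-k^2/2$ points $P_a$. This exceeds $N$ for $k=\lceil2T\rceil$.

A rich line is not vertical, so its lattice points are spaced by a primitive vector $(v,w)$ with $v\geq1$. As $P_a\in[0,N]^2$, we get $(N/T-1)\max(v,|w|)\leq N$. Thus $v,|w|\leq2T$, and $u=vr_a-wa$ satisfies $|u|\leq4TN$.
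\end{proof}

By an \emph{intercept}, we mean the number $\rho=u/v$ attached to a rich line. A prime $p\in\cQ\cap(Z,N]$ is \emph{aligned} with $\rho$ if $vr_p\equiv u\bmod p$. Let $\cP_\rho$ be the set of primes aligned with $\rho$ and with no other intercept. The sets $\cP_\rho$ are disjoint. Define
\[
\cS_\rho=\{n\in\cQ:\ \text{if }p\mid n\text{ and }p>Z,\text{ then }p\in\cP_\rho\text{ and }p^2\nmid n\},
\qquad\cS=\bigcup_\rho\cS_\rho.
\]

\begin{lemma}\label{lem:cover}
There are $O(NL/T)$ integers $a\in\cQ(N)\setminus\cS$ for which $P_a$ lies on a rich line.
\end{lemma}

\begin{proof}
A prime aligned with two intercepts $u/v$, $u'/v'$ divides the non-zero integer $uv'-u'v$, which is $O(T^2N)$. So there are $O(T^2L)$ such primes. The number of $a\leq N$ divisible by one of them, or by $p^2$ for some $p>Z$, is $O(NT^2L/Z)=O(NL/T)$.

Take any other $a$ with $P_a$ on a rich line $vy=u+wx$. If $p\mid a$ and $p>Z$, then $p\,\|\,a$, and so $p\in\cQ$ and $vr_p\equiv vr_a\equiv u\bmod p$. Hence $a\in\cS_{u/v}$.
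\end{proof}

\subsection{Large sums force collinear points}

For $a\in\cQ$, choose an integer $\xi_a$ such that
\begin{equation}\label{eq:xi}
r_a+a\xi_a\equiv r_p\pmod p\qquad\text{for all }p\in\cQ(N)\text{ with }p\nmid a.
\end{equation}
Let $b,c\in\cQ(N)$ be distinct primes not dividing $a$. Then $r_{abc}\equiv r_a+a\xi_a\bmod abc$, and so
\begin{equation}\label{eq:phase}
e\Big(\frac{r_{abc}}{abc}\Big)=e\Big(\frac{\xi_a}{bc}\Big)+O\Big(\frac1{bc}\Big).
\end{equation}
We come to the central step of the proof.

\begin{proposition}\label{prop:decode}
Let $\epsilon=L^{-0.02}$. Let $B$, $C$ be integers with
\[
\tfrac12\exp(L^{0.001})\leq B\leq\exp(L^{0.002}),\qquad
\tfrac12\exp(L^{0.003})\leq C\leq\exp(L^{0.004}).
\]
Let $\cB\subset(B,2B]$ and $\cC\subset(C,2C]$ be sets of primes in $\cQ$. Let $\cA$ be the set of $a\in\cQ(N)$ such that $P_a$ lies on no rich line and
\begin{equation}\label{eq:large}
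\sum_{b\in\cB}\Big|\sum_{c\in\cC}e\Big(\frac{\xi_a}{bc}\Big)\Big|\geq\epsilon BC.
\end{equation}
Then $|\cA|<N/\sqrt T$.
\end{proposition}

\begin{proof}
Suppose that $|\cA|\geq N/\sqrt T$.

\smallskip\noindent\textbf{Sampling.}
Let $R=\lceil L^{0.1}\rceil$. Choose $c_1,\dots,c_R$ independently and uniformly among \emph{all} integers in $(C,2C]$. For $b\in\cB$, let $t_b(c)$ be the inverse of $c$ modulo $b$, with $t_b(c)=0$ if $b\mid c$. This map permutes $\Z/b\Z$. So, for $s\not\equiv0\bmod b$, the variable $e(st_b(c_j)/b)$ has mean at most $2B/C\leq\epsilon^2/64$ in absolute value.

We apply Hoeffding's inequality to the real and imaginary parts, and find that the condition
\begin{equation}\label{eq:bias}
\Big|\frac1R\sum_{j\leq R}e\Big(\frac{st_b(c_j)}b\Big)\Big|\leq\frac{\epsilon^2}{32}
\qquad\text{for all }b\in\cB\text{ and all }s\not\equiv0\bmod b
\end{equation}
fails with probability at most $8B^2\exp(-R\epsilon^4/2^{14})\leq\epsilon/4$. Now let
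\[
Y(a,b)=\Big|\frac1R\sum_{j\leq R}1_\cC(c_j)\,e\Big(\frac{\xi_a}{bc_j}\Big)\Big|,
\qquad
Y=\frac1{|\cA|B}\sum_{a\in\cA}\sum_{b\in\cB}Y(a,b).
\]
We have $0\leq Y\leq1$. By the triangle inequality and \eqref{eq:large}, $\E Y\geq\epsilon$. We can therefore fix a sample that satisfies both \eqref{eq:bias} and $Y\geq3\epsilon/4$.

\smallskip\noindent\textbf{Sorting.}
Divide $\cA$ into at most $(2C)^R$ classes, according to $(\xi_a\bmod c_j)_{j\leq R}$. The classes of size below $\frac\epsilon4(2C)^{-R}|\cA|$ contribute at most $\epsilon/4$ to $Y$. Since $(2C)^R\leq\exp(L^{0.11})$, there is a class $\cA'$ such that
\[
|\cA'|\geq NT^{-3/4},\qquad\sum_{a\in\cA'}\sum_{b\in\cB}Y(a,b)\geq\frac\epsilon2|\cA'|B.
\]
In particular, at least $\frac\epsilon4|\cA'|B$ pairs $(a,b)\in\cA'\times\cB$ have $Y(a,b)\geq\epsilon/4$.

\smallskip\noindent\textbf{Bounding the list.}
Recall that $1/bc\equiv\overline b/c+\overline c/b\bmod1$ for coprime $b$, $c$. Thus, for $a\in\cA'$, we have $Y(a,b)=|f_b(\xi_a)|$, where
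\[
f_b(s)=\frac1R\sum_{j\leq R}z_{b,j}\,e\Big(\frac{st_b(c_j)}b\Big).
\]
Here $z_{b,j}=e(\xi_a\overline b/c_j)$ if $c_j\in\cC$, and $z_{b,j}=0$ otherwise. These coefficients are the same for all $a\in\cA'$.

Suppose that $|f_b(s_i)|\geq\epsilon/4$ for $k$ distinct residues $s_1,\dots,s_k$ modulo $b$. Choose $\theta_i$ of modulus $1$ with $\theta_if_b(s_i)=|f_b(s_i)|$. By Cauchy--Schwarz and \eqref{eq:bias},
\[
\Big(\frac{k\epsilon}4\Big)^2\leq\frac1R\sum_{j\leq R}\Big|\sum_{i\leq k}\theta_i\,e\Big(\frac{s_it_b(c_j)}b\Big)\Big|^2
\leq k+\frac{k^2\epsilon^2}{32},
\]
and so $k\leq32/\epsilon^2$. Let $s_b$ be the most frequent value of $\xi_a\bmod b$ on $\cA'$, and let $\pi_b$ be the proportion of $a\in\cA'$ taking that value. We obtain $\sum_b\pi_b\geq\epsilon^3B/128$. As $|\cB|\leq B$, H\"older's inequality gives
\begin{equation}\label{eq:cubes}
\sum_{b\in\cB}\pi_b^3\gg\epsilon^9B.
\end{equation}

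\smallskip\noindent\textbf{Counting triples.}
For $a,a',a''\in\cA'$, let $\nu(a,a',a'')$ be the number of $b\in\cB$ with $\xi_a\equiv\xi_{a'}\equiv\xi_{a''}\equiv s_b\bmod b$. The mean of $\nu$ over all triples is the left side of \eqref{eq:cubes}.

If such a prime $b$ does not divide $aa'a''$, then, by \eqref{eq:xi}, the three points $P_a$, $P_{a'}$, $P_{a''}$ satisfy $y+s_bx\equiv r_b\bmod b$. Hence $b$ divides
\[
\Delta=\det\begin{pmatrix}1&a&r_a\\1&a'&r_{a'}\\1&a''&r_{a''}\end{pmatrix},\qquad|\Delta|\leq N^2.
\]
So every $b$ counted by $\nu$ divides $aa'a''\Delta$, and $\nu\ll L$ unless $\Delta=0$.

Since $\nu\leq B$ always, and $L=o(\epsilon^9B)$, a proportion $\gg\epsilon^9$ of all triples have $\Delta=0$. Triples with $a=a'$ make up a proportion $1/|\cA'|=o(\epsilon^9)$. Therefore there are $a\neq a'$ in $\cA'$ such that the line through $P_a$ and $P_{a'}$ contains $\gg\epsilon^9|\cA'|$ points $P_{a''}$. This number exceeds $N/T$. The line is thus rich, contrary to the definition of $\cA$.
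\end{proof}

\subsection{Cancellation away from the lines}

\begin{proposition}\label{prop:minor}
We have
\[
\sum_{n\in\cQ(N)\setminus\cS}e(r_n/n)\ll ML^{-\alpha/1000}.
\]
\end{proposition}

\begin{proof}
Let $\cB$ and $\cC$ consist of the primes $p\in\cQ$ with $L^{0.001}<\log p\leq L^{0.002}$ and $L^{0.003}<\log p\leq L^{0.004}$, respectively. These primes are below $Z$. So, for $a\in\cQ$ coprime to $bc$, we have $abc\in\cS$ if and only if $a\in\cS$. By \eqref{eq:phase}, we may apply Lemma~\ref{lem:ramare} with
\[
F(n)=1_{n\notin\cS}\,e(r_n/n),\qquad G(a,b,c)=1_{a\notin\cS}\,e(\xi_a/bc).
\]
Its error term is $O(ML^{-\alpha/1000})$, by \eqref{eq:primes}.

Split the triple sum into $O(L^{0.006})$ boxes $b\in(B,2B]$, $c\in(C,2C]$, where $B$ and $C$ are powers of $2$. Fix a box, and cut $(C,2C]$ into $k=\lceil L^{0.01}\rceil$ equal intervals. Apply Proposition~\ref{prop:decode} to the primes of $\cC$ in each interval. Together with Lemma~\ref{lem:cover}, it shows that, for all but $O(kN/\sqrt T)$ elements $a$ of $\cQ(N)\setminus\cS$, inequality \eqref{eq:large} fails for every one of these intervals.

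For given $a$ and $b$, the condition $c\leq N/ab$ cuts at most one interval. So, for a non-exceptional $a$, the sum over the box is at most
\[
k\epsilon BC+B(C/k+1)\ll L^{-0.01}BC
\]
in absolute value. Only $a\in\cQ(N/BC)$ contribute, and there are $O(M/BC)$ of them, by \eqref{eq:sieve}. The exceptional $a$ contribute $O(kNBC/\sqrt T)=O(M/L)$. Each box thus gives $O(ML^{-0.01})$, and all boxes together give $O(ML^{-0.004})$.
\end{proof}

\section{Bounding heights}\label{sec:heights}

\subsection{A bilinear sum over primes}

We need two results from \cite{MV73}. The Brun--Titchmarsh inequality states that an interval of length $y>q$ contains at most $2y/(\varphi(q)\log(y/q))$ primes in a given reduced class modulo $q$. The large sieve states that, if points $x_j$ are $\beta$-spaced modulo $1$, then the matrix $(e(ix_j))$, $0\leq i<J$, has operator norm at most $(J+1/\beta)^{1/2}$.

\begin{lemma}\label{lem:bilinear}
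Let $B,C\geq2$, and let $\cB\subset(B,2B]$, $\cC\subset(C,2C]$ be sets of primes. Let $q\geq1$, $(w,q)=1$ and $\tau\in\R$. Assume that $H=q(1+|\tau|)$ is at most $\min(B,C)^{1/10}$. Then, for any $X>0$,
\[
\sum_{\substack{b\in\cB,\ c\in\cC\\ bc\leq X}}e\Big(\frac{w\overline{bc}}q+\frac{\tau BC}{bc}\Big)
\ll H^{-1/6}\frac{BC}{\log B\log C}.
\]
\end{lemma}

\begin{proof}
Write $V=BC/(\log B\log C)$. We first treat the sum without the condition $bc\leq X$. Let $J=\lceil H^2\rceil$, $i=\lfloor JB/b\rfloor$ and $j=\lfloor JC/c\rfloor$. Replacing $\tau BC/bc$ by $\tau ij/J^2$ costs $O(V/H)$.

Group the primes $b$ according to $(b\bmod q,i)$. Those with a given $i$ lie in an interval of length $4B/J$. By Brun--Titchmarsh, each group has $O(B/(J\varphi(q)\log B))$ elements. So the vector of group sizes has $\ell^2$-norm $O(B/(\sqrt{J\varphi(q)}\log B))$. We group the primes $c$ in the same way.

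Our sum is now a bilinear form in these two vectors. Its matrix is the tensor product of $(e(w\overline{st}/q))_{s,t\in(\Z/q\Z)^*}$ and $(e(\tau ij/J^2))_{0\leq i,j<J}$. The first factor has norm at most $\sqrt q$, by orthogonality. The second has norm $O(J/\sqrt{1+|\tau|})$. This is trivial for $|\tau|\leq1$, and follows from the large sieve otherwise, since $|\tau|\leq J$ and so the points $\tau j/J^2$ are $|\tau|/J^2$-spaced. The unrestricted sum is therefore
\[
\ll\frac{\sqrt q\;V}{\varphi(q)\sqrt{1+|\tau|}}+\frac VH\ll H^{-1/3}V.
\]

To restore the condition, cut $(B,2B]$ into $k=\lceil H^{1/6}\rceil$ equal intervals. On the interval with right end $B'$, replace $bc\leq X$ by $B'c\leq X$. For each $b$, this affects only the $c$ in an interval of length $2C/k$, and so costs $O(V/k)$ in all, by Brun--Titchmarsh. The $k$ remaining sums are unrestricted sums over subsets of $\cB$ and $\cC$. The total is $O(kH^{-1/3}V+V/k)$.
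\end{proof}

\subsection{The inverse theorem for one residue class}

\begin{proposition}\label{prop:inverse}
There is a $\delta_0>0$, depending only on $\alpha$ and $y_0$, with the following property. Let $L^{-\alpha^2/2000}\leq\delta\leq\delta_0$, and assume that
\[
\Big|\sum_{n\in\cQ(N)}e(r_n/n)\Big|\geq\delta M.
\]
Then there are integers $v\geq1$ and $u$ such that
\[
\Big(v+\frac{|u|}N\Big)\exp\sum_{\substack{p\in\cQ(N)\\ p\,\nmid\, vr_p-u}}\frac1p\ \leq\ \delta^{-520/\alpha}.
\]
\end{proposition}

\begin{proof}
We take $\delta_0$ small, which forces $N$ to be large. Let $\eta=\delta^{4/\alpha}$ and $\lambda=\eta^5$. Then
\[
\delta^2\geq L^{-\alpha/1000},\qquad L^{-\alpha/500}\leq\eta\leq\delta^4,\qquad\lambda\geq L^{-\alpha/100},\qquad N^\eta>Z.
\]

\smallskip\noindent\textbf{Passing to one intercept.}
Apply \eqref{eq:sieve} with $g(n)=1_\cQ(n)2^{-k(n)}$, where $k(n)$ is the number of distinct prime factors of $n$ above $N^\eta$. By \eqref{eq:primes}, we see that only $O(\eta^{\alpha/2}M)=O(\delta^2M)$ elements of $\cQ(N)$ have $k(n)\leq2$.

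Let $\sigma_\rho=\sigma(\cP_\rho\cap(N^\eta,N])$. Any $n\in\cS_\rho(N)$ with $k(n)\geq3$ can be written as $pp'm$, where $p,p'\in\cP_\rho$, $m\in\cQ$, and all three factors exceed $N^\eta$. By \eqref{eq:sieve}, there are $O(M\sigma_\rho^2/\eta)$ such $n$.

Since the sets $\cP_\rho$ are disjoint, $\sum_\rho\sigma_\rho\ll1/\eta$. Call $\rho$ \emph{heavy} if $\sigma_\rho>\eta^3$. There are $O(\eta^{-4})$ heavy intercepts. The other intercepts together account for $O(\delta^2M+\eta M)$ elements of $\cS(N)$.

An integer lying in two of the sets $\cS_\rho$ has no prime factor above $Z$. By \eqref{eq:primes} and \eqref{eq:sieve}, there are $O(ML^{-\alpha/2})$ such integers up to $N$. Using Proposition~\ref{prop:minor}, we obtain
\[
\sum_{n\in\cQ(N)}e(r_n/n)=\sum_{\rho\text{ heavy}}\ \sum_{n\in\cS_\rho(N)}e(r_n/n)+O(\delta^2M).
\]
One of the inner sums is thus $\gg\delta\eta^4M$. We fix an intercept $\rho=u_0/v_0$, with $1\leq v_0\leq2T$ and $|\rho|\leq4TN$, such that
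\begin{equation}\label{eq:onerho}
\Big|\sum_{n\in\cS_\rho(N)}e(r_n/n)\Big|\geq\lambda M.
\end{equation}

In particular, $|\cS_\rho(N)|\geq\lambda M$. The function $1_{\cS_\rho}$ is multiplicative. So, by \eqref{eq:sieve}, the primes of $\cQ\cap(Z,N]$ outside $\cP_\rho$ have reciprocal sum at most $\log(1/\lambda)+O(1)$. Let $\cB$ and $\cC$ consist of the $p\in\cP_\rho$ with $L^{0.7}<\log p\leq L^{0.8}$ and $L^{0.8}<\log p\leq L^{0.9}$, respectively. Then, by \eqref{eq:primes},
\begin{equation}\label{eq:plenty}
\sigma(\cB),\ \sigma(\cC)\geq0.08\,\alpha\log L.
\end{equation}

\smallskip\noindent\textbf{The phase on $\cS_\rho$.}
For $n\in\cQ$, write
\[
s(n)=\frac{r_n-\rho}n=\frac{v_0r_n-u_0}{v_0n}=\frac{w(n)}{q(n)}
\]
in lowest terms, with $q(n)\geq1$. Let $a\in\cQ$, $b\in\cB$, $c\in\cC$ and $(a,bc)=1$. Since $r_{abc}\equiv r_a\bmod a$, we have $bc\,s(abc)\equiv s(a)\bmod1$. Since $b$ and $c$ are aligned with $\rho$, the denominator $q(abc)$ divides $v_0a$, and so is coprime to $bc$. It follows that
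\begin{equation}\label{eq:explicit}
q(abc)=q(a),\qquad
e\Big(\frac{r_{abc}}{abc}\Big)=e\Big(\frac{w(a)\overline{bc}}{q(a)}+\frac\rho{abc}\Big).
\end{equation}
Moreover, $abc\in\cS_\rho$ if and only if $a\in\cS_\rho$.

Let $W=\exp(L^{0.6})$. For $n\in\cS_\rho$, the number $q(n)$ divides $v_0n_0$, where $n_0$ is the largest divisor of $n$ with no prime factor above $Z$. Thus $q(n)\leq W^2$ unless $n_0>W$. By Rankin's trick, the number of $n\leq N$ with $n_0>W$ is at most
\begin{equation}\label{eq:rankin}
NW^{-1/\log Z}\prod_{p\leq Z}\big(1-p^{-1+1/\log Z}\big)^{-1}\ll Ne^{-L^{0.1}/3}L^{O(1)}\ll M/L.
\end{equation}

\smallskip\noindent\textbf{Cancellation at large height.}
Let $K=\lambda^{-12}$ and
\[
\cG=\{n\in\cS_\rho:\ q(n)\leq W^2,\ \ q(n)(1+|\rho|/N)>K\}.
\]
Apply Lemma~\ref{lem:ramare} with $F(n)=1_\cG(n)e(r_n/n)$. For $a\in\cG$, we let $G(a,b,c)$ be the last expression in \eqref{eq:explicit}; it is defined for all $b$ and $c$, since $b,c>W^2$. For $a\notin\cG$, we let $G=0$. By \eqref{eq:plenty}, the error term in the lemma is $O(\lambda^2M)$.

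Split the sum into dyadic boxes $b\in(B,2B]$, $c\in(C,2C]$. The terms with $a\leq N/(WBC)$ contribute at most $N/W$ to each of the $O(L^2)$ boxes, which is negligible. For $a\in\cG$ with $N/(WBC)<a\leq N/BC$, the number $\tau=\rho/(aBC)$ satisfies $|\rho|/N\leq|\tau|\leq4TW$. Hence
\[
K<q(a)(1+|\tau|)\leq W^4\leq\min(B,C)^{1/10}.
\]
By Lemma~\ref{lem:bilinear}, \eqref{eq:kappa} and \eqref{eq:plenty}, these $a$ contribute
\[
\ll K^{-1/6}\sum_{B,C}\frac{BC}{\log B\log C}\cdot\frac{M}{BC(\log L)^2}\ll K^{-1/6}M=\lambda^2M,
\]
because $\sum_B1/\log B\ll\log L$, and likewise for $C$. We conclude that
\begin{equation}\label{eq:high}
\sum_{n\in\cG(N)}e(r_n/n)\ll\lambda^2M.
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
By \eqref{eq:onerho}, \eqref{eq:rankin} and \eqref{eq:high}, at least $\lambda M/2$ elements $n$ of $\cS_\rho(N)$ satisfy $q(n)(1+|\rho|/N)\leq K$. At least $\lambda M/2K$ of them share a value $q(n)=v$.

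For these $n$, we have $v\rho=vr_n-w(n)n$. So $u=v\rho$ is an integer, $v+|u|/N\leq K$, and $p\mid vr_p-u$ for every $p\,\|\,n$. The set of $n\in\cQ$ with this last property has a multiplicative indicator function. Thus \eqref{eq:sieve} gives
\[
\exp\sum_{p\in\cQ(N),\ p\,\nmid\, vr_p-u}\frac1p\ll\frac K\lambda.
\]
The product in the statement is therefore $O(K^2/\lambda)=O(\lambda^{-25})$, and so it is at most $\lambda^{-26}=\delta^{-520/\alpha}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We return to general sets $A_{p^k}$. We will apply Proposition~\ref{prop:inverse} to a random selection of residues. The point to watch is that the integer $u$ it provides could depend on the selection.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $\delta=\min(|\widehat{\mu_N}(h)|/2,\delta_0)$. It suffices to prove that $\Theta_N(h)\gg\delta^{2000/\alpha^2}$. Taking $v=1$ and $u=0$, we see that $\Theta_N(h)\gg1/L$. We may thus assume that $\delta\geq L^{-\alpha^2/2000}$. Let
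\[
K=\delta^{-520/\alpha}\leq L^{0.26\alpha}.
\]

Choose $x_{p^k}\in A_{p^k}$ uniformly and independently for all $p^k\in\cQ$. Set $r_{p^k}\equiv h\cdot x_{p^k}\bmod p^k$, and define $r_n$ by the Chinese Remainder Theorem. Then
\[
\widehat{\mu_N}(h)=\E\,\frac1M\sum_{n\in\cQ(N)}e(r_n/n).
\]
So the hypothesis of Proposition~\ref{prop:inverse} holds with probability at least $\delta$. By the pigeonhole principle, we can fix $v\leq K$ such that the following event has probability at least $\delta/K$: there is a $u$ with $|u|\leq KN$ and
\[
D(u):=\sum_{p\in\cQ(N),\ p\,\nmid\, vr_p-u}\frac1p\leq\log K.
\]
Note that $\E D(u)=\D(vh,u;N)$.

Let $D^+(u)$ be the part of $D(u)$ coming from $p>L$. Since $\sum_{p>L}p^{-2}\leq1/L$, Hoeffding's inequality shows that $D^+(u)\leq\E D^+(u)-1$ with probability at most $N^{-2}$. We sum over the $O(KN)$ values of $u$. It follows that, with probability at least $\delta/2K$, there is a $u$ satisfying $D(u)\leq\log K$ and
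\begin{equation}\label{eq:determ}
|u|\leq KN,\qquad\E D^+(u)\leq\log K+1.
\end{equation}

Condition \eqref{eq:determ} is not random, and at most one integer satisfies it. Indeed, suppose that $u\neq u'$ both did. A prime not dividing $u-u'$ cannot divide both $vr_p-u$ and $vr_p-u'$. So \eqref{eq:sep} would give
\[
0.52\,\alpha\log L+2\geq\E D^+(u)+\E D^+(u')\geq0.75\,\alpha\log L-O(1),
\]
which is false for $N$ large.

There is thus a fixed $u$, with $|u|\leq KN$, such that $D(u)\leq\log K$ with probability at least $\delta/2K$. Write $\beta_p$ for the probability that $p\nmid vr_p-u$. By independence,
\[
\frac\delta{2K^2}\leq\E\,e^{-D(u)}=\prod_{p\in\cQ(N)}\big(1-\beta_p(1-e^{-1/p})\big)\ll e^{-\D(vh,u;N)}.
\]
Hence $\Theta_N(h)\gg\delta K^{-3}\geq\delta^{1561/\alpha}\geq\delta^{2000/\alpha^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). If (c) fails for some $h$, then Proposition~\ref{prop:nec} applies, with a fixed $D$, to arbitrarily large $N$. Any limit point of the measures $\mu_{N'}$ it provides gives positive mass to the closed set $\{t:h\cdot t=0\}$. So (b) implies (c).

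Assume (c), and fix $h\neq0$ and an integer $K\geq1$. Uniformly for $v+|u|/N\leq K$,
\[
\D(vh,u;N)\geq\D(vh,u;KN)-O_K(1)\to\infty.
\]
Thus $\limsup_{N\to\infty}\Theta_N(h)\leq1/K$. As $K$ is arbitrary, Theorem~\ref{thm:weyl} gives $\widehat{\mu_N}(h)\to0$. By Weyl's criterion, (a) holds.
\end{proof}

\section{The case of one residue class: conclusion}\label{sec:single}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
The first statement is Theorem~\ref{thm:main} with $d=1$ and $A_{p^k}=\{r_{p^k}\}$.

For the second, suppose that Haar measure is not a limit point of $(\mu_N)$. Then there are $H$ and $\delta>0$ such that $\max_{1\leq h\leq H}|\widehat{\mu_N}(h)|\geq\delta$ for every large integer $N$. By Theorem~\ref{thm:weyl}, there is an integer $K$ such that, for every large $N$, we have $\D(v,u;N)\leq K$ for some $1\leq v\leq K$ and $|u|\leq KN$.

Multiplying $v$ and $u$ by the same integer cannot increase $\D$. So, with $V=K!$, there are $u_N$ such that $|u_N|\leq VKN$ and $\D(V,u_N;N)\leq K$. If $u_N\neq u_{N+1}$, then \eqref{eq:sep} gives
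\[
2K\geq\D(V,u_N;N)+\D(V,u_{N+1};N)\geq\tfrac{3\alpha}4\log L-O(1).
\]
Hence $u_N$ equals a constant $u$ for $N$ large. Then $\sum_{p\,\nmid\, Vr_p-u}1/p$ converges, contrary to our assumption.
\end{proof}

Let us verify the example $r_p=\pm1$. For $u\neq\pm v$ with $|u|\leq N$, we apply \eqref{eq:sep} with $k=u^2-v^2$, and find that $\D(v,u;N)\to\infty$ uniformly in $u$. For $u=\pm v$, we have $\D(v,u;N)=\sum_{p\leq N,\ r_p=\mp1}1/p+O_v(1)$.

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
By the prime ideal theorem, $f$ has one root modulo $p$ on average. It has at most $m$ roots, and so \eqref{eq:hyp} holds with $\alpha=1/2m$.

Let $0<|h|_\infty\leq L$ and $v+|u|/N\leq L$. The polynomial $v(h_1X+\dots+h_{m-1}X^{m-1})-u$ is non-zero and has degree less than $m$. Its resultant with $f$ is thus a non-zero integer of size $N^{O_f(1)}$. This integer is divisible by every $p$ modulo which the two polynomials have a common root. So, by \eqref{eq:sep},
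\[
\D(vh,u;N)\geq\tfrac{3\alpha}4\log L-O_f(1).
\]
Hence $\Theta_N(h)\ll_fL^{-\alpha/2}$, and $\widehat{\mu_N}(h)\ll_fL^{-\alpha^3/4000}$ by Theorem~\ref{thm:weyl}. The Erd\H{o}s--Tur\'an--Koksma inequality \cite[Ch.~2]{KN} now bounds the discrepancy by
\[
\ll_m\frac1L+\sum_{0<|h|_\infty\leq L}\frac{|\widehat{\mu_N}(h)|}{\prod_i\max(1,|h_i|)}
\ll_fL^{-\alpha^3/5000}.\qedhere
\]
\end{proof}

\section{Final remarks}

\subsection{The exponent}

We have not tried to optimize the exponent in Theorem~\ref{thm:weyl}. Much is lost by confining $b$ and $c$ to narrow ranges, and by applying the pigeonhole principle to the intercepts and to the denominators. We do not know the best exponent, even when $\cQ$ is the set of all positive integers.

\subsection{Prime moduli}

Our argument uses two small prime factors of the modulus, and says nothing on the distribution of roots of a polynomial to prime moduli. No analogue of Corollary~\ref{cor:single} can hold there, since the fractions $r_p/p$ are ours to choose.

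\end{document}
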